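\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Tur\'an problems for multigraphs:\\ optimal matrices and undecidability%
\thanks{\textbf{AMS MSC:} 05C35; 05C50; 03D35.}
\thanks{\textbf{Keywords:} \textit{multigraph; Tur\'an density; optimal matrix;
$p$-spectral radius; undecidability.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-multigraph is a loopless multigraph with all multiplicities at most $q$.
The Tur\'an density of a family $\F$ of $q$-multigraphs is
\[
\pi(\F)=\lim_{n\to\infty}\mathrm{ex}(n,\F)\Big/\binom n2 ,
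\]
where $\mathrm{ex}(n,\F)$ is the largest size of an $\F$-free $q$-multigraph of
order $n$. For $q=2$, Brown, Erd\H{o}s and Simonovits proved that $\pi(\F)$ is
attained by the blow-ups of a single finite matrix, and that for finite $\F$
such a matrix can be found by an algorithm. We answer the question whether these
two theorems extend to all multiplicities. The main results are:

(I) If $q\le4$, then every Tur\'an density is attained by a finite matrix, and
so is rational. If $q\ge5$, this fails: some finite family has density
$(73-\sqrt5)/22$.

(II) If $q\ge4$, then no algorithm decides whether a given finite family $\F$
satisfies $\pi(\F)=3$.

Both results carry over from the number of edges to the $p$-spectral radius, for
every $p>1$.
\end{abstract}

\section{Introduction}

This paper deals with Tur\'an problems for multigraphs, and we begin with the
definitions. A \emph{$q$-multigraph} $G$ is given by its adjacency matrix
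$A(G)$, a symmetric matrix with zero diagonal and entries in $\{0,\ldots,q\}$.
Subgraphs are obtained by deleting vertices and edges, and $e(G)$ counts edges
with multiplicity. Throughout, $\F$ is a nonempty family of $q$-multigraphs,
each having an edge, and $\mathrm{ex}(n,\F)$ is the maximum of $e(G)$ over the
$q$-multigraphs of order $n$ with no subgraph in $\F$. By averaging,
$\mathrm{ex}(n,\F)/\binom n2$ is nonincreasing; its limit $\pi(\F)$ is the
\emph{Tur\'an density} of $\F$.

Let $A=[a_{ij}]$ be a symmetric $k\times k$ matrix with entries in
$\{0,\ldots,q\}$, whose diagonal need not vanish. A \emph{blow-up} of $A$ is a
multigraph whose vertices are split into classes $V_1,\ldots,V_k$ so that
distinct vertices $u\in V_i$ and $v\in V_j$ are joined by $a_{ij}$ edges. For
real $p\ge1$, the \emph{$p$-spectral radius} of $A$ is
\[
\lambda^{(p)}(A)=\max\{\mathbf{x}^TA\mathbf{x}:\ x_1,\ldots,x_k\ge0,\
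x_1^p+\cdots+x_k^p=1\}.
\]
Both notions apply to a multigraph through its adjacency matrix. We write
$\lambda$ for the \emph{Lagrangian} $\lambda^{(1)}$. The largest blow-up of $A$
of order $n$ has $(\lambda(A)+o(1))\binom n2$ edges. Accordingly, $A$ is called
\emph{optimal} for $\F$ if all its blow-ups are $\F$-free and
$\lambda(A)=\pi(\F)$.

For $q=1$, the Erd\H{o}s--Stone--Simonovits theorem says that the adjacency
matrix of some complete graph is optimal. Brown, Erd\H{o}s and Simonovits
\cite{BES73}, \cite{BES85} built a corresponding theory for digraphs and for
$2$-multigraphs. Its two central results read as follows.\medskip

\textbf{Theorem A }\emph{Every family of $2$-multigraphs has an optimal
matrix.}\medskip

\textbf{Theorem B }\emph{There is an algorithm that finds an optimal matrix, and
hence the Tur\'an density, for every finite family of $2$-multigraphs.}\medskip

Sidorenko \cite{Sid93} later bounded the order of the matrices that have to be
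examined. Brown, Erd\H{o}s and Simonovits expected their theory to extend to all
multiplicities; see \cite{BES84}, \cite{BES85} and the survey \cite{BrSi02}.
This leads to the following questions:\medskip

\emph{Does every family of $q$-multigraphs have an optimal matrix? Can the
Tur\'an density of a finite family always be determined by an
algorithm?}\medskip

The closest earlier work concerns another part of the theory, namely that for
$q=2$ the Tur\'an densities form a well-ordered set. R\"odl and Sidorenko
\cite{RoSi95} showed that this is false for $q\ge4$, and Horn, La Fleur and
R\"odl \cite{HLR13} showed that it remains true for the densities below $2$.
These results do not answer the two questions, which, as far as we know, have
remained open. We settle the first one for every $q$, and answer the second in
the negative.

\begin{theorem}\label{main}
\emph{(i)} Every family of $q$-multigraphs has an optimal matrix if and only if
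$q\le4$.

\emph{(ii)} If $q\ge4$, then there is no algorithm that decides, for a finite
family $\F$ of $q$-multigraphs, whether $\pi(\F)=3$.
\end{theorem}

The algorithmic question for the single value $q=3$ is not treated here.

Our approach shares two features with the work of Kang and Nikiforov \cite{KaNi14}
on the $p$-spectral radius, a parameter introduced by Keevash, Lenz and Mubayi
\cite{KLM14}. The first is to regard the Lagrangian, the spectral radius and the
number of edges as values of one quadratic form, and to pass between them. We
convert an edge problem into one about $\lambda^{(1)}$, and that into one about
$\lambda^{(2)}$ of a sparse graph. The second is to delete vertices until the
eigenequations force regularity, and only then to look for structure. For $p=1$
this deletion goes back to Motzkin and Straus \cite{MoSt65}.

\section{Optimal matrices}

The Lagrangian of an integer matrix is rational (Lemma \ref{del}), so an optimal
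matrix can exist only if the density is rational. Part (i) of Theorem \ref{main}
is thus a consequence of the next two theorems.

\begin{theorem}\label{four}
If $q\le4$, then every family $\F$ of $q$-multigraphs, finite or infinite, has
an optimal matrix. In particular, $\pi(\F)$ is rational.
\end{theorem}

\begin{theorem}\label{five}
If $q\ge5$, then there is a family $\F$ of $q$-multigraphs, each of order at
most $9$, with
\[
\pi(\F)=\frac{73-\sqrt5}{22}.
\]
\end{theorem}

Note that Theorem \ref{four} includes $q=4$, where well-ordering already fails.
Its proof represents vertices by lattice vectors, and the multiplicity $4$
enters because it leads to vectors of squared length at most $2$. The use of
such vectors is borrowed from Cameron, Goethals, Seidel and Shult \cite{CGSS76},
and replacing a large clique by a limit object is an idea of Hoffman
\cite{Hof77}.

For $3$-uniform hypergraphs, finite families with irrational density were found
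by Baber and Talbot \cite{BaTa12} and by Pikhurko \cite{Pik14}. There the
Lagrangian of a finite hypergraph may itself be irrational. For multigraphs this
is impossible, and the example in Theorem \ref{five} uses unboundedly many
classes, with geometrically decreasing sizes.

\section{Algorithmic and spectral problems}

\subsection{Tur\'an densities and the halting problem}

All our Turing machines start at square $0$ of a blank tape with squares
$0,1,2,\ldots$, never leave the tape, make at least one step, and can halt only
at square $0$. It is undecidable whether such a machine halts. Hence part (ii)
of Theorem \ref{main} follows from a more precise statement.

\begin{theorem}\label{und}
Let $q\ge4$. From a Turing machine $M$ one can compute a finite family $\F$ of
$q$-multigraphs such that $\pi(\F)>3$ if $M$ halts, and $\pi(\F)=3$ otherwise.
\end{theorem}

Given a matrix and a finite family $\F$, one can compute the Lagrangian and test
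whether all blow-ups are $\F$-free. So Theorems \ref{four} and \ref{und} have
the following consequence, in contrast with Sidorenko's bound for $q=2$.

\begin{corollary}
Every finite family $\F$ of $4$-multigraphs has an optimal matrix, but the least
order of such a matrix is not bounded by any computable function of $\F$.
\end{corollary}

Hatami and Norine \cite{HaNo11} proved that linear inequalities between
homomorphism densities of graphs are undecidable. Their inequalities involve
many densities, with coefficients of both signs. In Theorem \ref{und} only edges
are counted, and the only constraints are forbidden subgraphs.

\subsection{A spectral theorem for simple graphs}

We shall deduce Theorem \ref{und} from a result on the ordinary spectral radius.

\begin{theorem}\label{spec}
From a Turing machine $M$ one can compute a finite family $\HH$ of simple
graphs, each having an edge, such that:

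\emph{(i)} if $M$ halts, then some $\HH$-free graph $X$ has
$\lambda^{(2)}(X)>3$;

\emph{(ii)} if $M$ does not halt, then every $\HH$-free graph $X$ has
$\lambda^{(2)}(X)\le3$.
\end{theorem}

Encoding a computation by local matching rules is a standard device from the
theory of Wang tiles \cite{Wan61}. The difficulty is that forbidden subgraphs
cannot force any edge to be present. A graph may break off the computation by
omitting an edge arbitrarily far from the start, and we must show that the
spectral radius notices this. We therefore run the computation in a
three-dimensional cube, where the effective resistance between any two points is
bounded.

\subsection{The $p$-spectral radius of multigraphs}

The next statement shows that Theorems \ref{main}--\ref{und} apply equally to
the asymptotics of the maximum $p$-spectral radius. For simple graphs it is due
to Nikiforov \cite{Nik14}; our proof adapts the vertex removal argument of
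\cite{KaNi14}.

\begin{theorem}\label{psp}
If $p>1$, then the maximum of $\lambda^{(p)}(G)$ over the $\F$-free
$q$-multigraphs $G$ of order $n$ is $(\pi(\F)+o(1))n^{2-2/p}$.
\end{theorem}

The rest of the paper contains the proofs.

\section{Proofs}

\subsection{Notation and preliminaries}

We write $I$ for the identity matrix, $J$ for the all-ones matrix, and
$\mathbf{1}$ for the all-ones vector. A vector attaining the maximum in the
definition of $\lambda^{(p)}$ is an \emph{eigenvector} to $\lambda^{(p)}$. A
multigraph is \emph{complete} if every two of its vertices are joined by at
least one edge.

A problem about $q$-multigraphs becomes a problem about $q'$-multigraphs, for
any $q'>q$, if we also forbid two vertices joined by $q+1$ edges. Hence it is
enough to prove Theorems \ref{four} and \ref{und} for $q=4$, and Theorem
\ref{five} for $q=5$.

\subsubsection{Some facts about the Lagrangian}

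The two lemmas below are known, see \cite{MoSt65}, \cite{Sid93} and
\cite{BrSi84}; we include their short proofs.

\begin{lemma}\label{del}
The Lagrangian of a symmetric integer matrix is rational. Every $q$-multigraph
$G$ has a complete induced subgraph $H$ such that $\lambda(H)=\lambda(G)$, the
matrix $qJ-A(H)$ is positive semidefinite, and an eigenvector $\mathbf{x}$ to
$\lambda(H)$ satisfies
\begin{equation}\label{eeq}
A(H)\mathbf{x}=\lambda(H)\mathbf{1}.
\end{equation}
\end{lemma}

\begin{proof}
Given a matrix, delete indices as long as the Lagrangian $\lambda$ is unchanged,
and let $A$ be what remains. An eigenvector $\mathbf{x}$ of $A$ is positive, so
$A\mathbf{x}=\lambda\mathbf{1}$, and $\mathbf{y}^TA\mathbf{y}\le0$ whenever
$\mathbf{1}^T\mathbf{y}=0$. The linear system
$A\mathbf{x}'=\lambda'\mathbf{1}$, $\mathbf{1}^T\mathbf{x}'=1$ is solvable, so
it has a rational solution, and $\lambda'=\mathbf{x}^TA\mathbf{x}'=\lambda$.

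Now let $A=A(H)$. Every vector has the form $t\mathbf{x}+\mathbf{y}$ with
$\mathbf{1}^T\mathbf{y}=0$, and the form $qJ-A$ takes at it the value
$t^2(q-\lambda)-\mathbf{y}^TA\mathbf{y}\ge0$. If $u$ and $v$ were not joined,
moving the weight of $u$ to $v$ would not change $\mathbf{x}^TA\mathbf{x}$, and
$u$ could be deleted.
\end{proof}

\begin{lemma}\label{sup}
The density $\pi(\F)$ is the supremum of $\lambda(G)$ over the $q$-multigraphs
$G$ all of whose blow-ups are $\F$-free. If all members of $\F$ are complete,
then $\pi(\F)$ is the supremum of $\lambda(G)$ over the complete $\F$-free
$q$-multigraphs $G$.
\end{lemma}

\begin{proof}
The first supremum is clearly at most $\pi:=\pi(\F)$. Suppose that $\pi>0$, and
fix $m\ge2$ and $0<\varepsilon<\pi$. In an extremal multigraph of large order
$n$, a proportion at least $\varepsilon/q$ of the $m$-sets span at least
$(\pi-\varepsilon)\binom m2$ edges. So some multigraph $G$ on $\{1,\ldots,m\}$
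with that many edges has $\Omega(n^m)$ labeled copies. For a suitable partition
into $m$ classes, $\Omega(n^m)$ of the copies have their $i$th vertex in the
$i$th class for all $i$. By a theorem of Erd\H{o}s \cite{Erd64}, an $m$-uniform
hypergraph with $\Omega(n^m)$ edges contains a complete $m$-partite hypergraph
whose classes tend to infinity in size. Since there are finitely many choices
for $G$, one of them has only $\F$-free blow-ups, and
$\lambda(G)\ge(\pi-\varepsilon)(1-1/m)$.

A complete subgraph of a blow-up of a multigraph $G$ meets each class at most
once, so it is a subgraph of $G$. Together with Lemma \ref{del}, this gives the
second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{spec}}

We first describe a run of $M$ by labels on a cube, then turn the labels into
graphs, and finally estimate the spectral radius.

\subsubsection{Labeled cubes}

Let $B_n=\{0,\ldots,n\}^3$, let $e_1,e_2,e_3$ be the coordinate vectors, and put
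$1'=2$, $2'=3$, $3'=1$.

Let $w(a,t)$ be the content of square $a$ at time $t$, including the state of
$M$ if the head is there, and let $w(-1,t)=\#$. These symbols belong to a finite
alphabet $\Gamma$, and $M$ determines a map $\varphi:\Gamma^3\to\Gamma$ such
that, as long as $M$ runs,
\[
w(a,t+1)=\varphi\bigl(w(a-1,t),w(a,t),w(a+1,t)\bigr).
\]
We keep three copies of this table. In the $i$th copy the coordinate $x_i$ is
the time and $x_{i'}$ is the position.

A \emph{label} consists of a set $\Pi\subset\{\pm1,\pm2,\pm3\}$ that meets each
pair $\{i,-i\}$, and of triples $(l_i,m_i,r_i)\in\Gamma^3$ for $i=1,2,3$, such
that for each $i$:\smallskip

- if $-i'\notin\Pi$, then $l_i=\#$; if in addition $i\notin\Pi$, then $m_i$
contains the halting state;

- if $-i\notin\Pi$, then $m_i=w(0,0)$ when $-i'\notin\Pi$, and $m_i$ is blank
otherwise.\smallskip

\noindent A \emph{start label} is one with $\Pi=\{1,2,3\}$. A pair of labels
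$(\tau,\sigma)$ is \emph{$j$-compatible} if:\smallskip

- $j\in\Pi(\tau)$, $-j\in\Pi(\sigma)$, and
$\Pi(\tau)\setminus\{\pm j\}=\Pi(\sigma)\setminus\{\pm j\}$;

- $m_j(\sigma)=\varphi(l_j(\tau),m_j(\tau),r_j(\tau))$;

- $l_i(\sigma)=m_i(\tau)$ and $r_i(\tau)=m_i(\sigma)$, where $i'=j$.\smallskip

\noindent A labeling of $B_n$ is \emph{legal} if the origin has a start label,
and the labels of $x$ and $x+e_j$ are $j$-compatible whenever both points lie in
$B_n$. By the first compatibility rule, a legal labeling satisfies
\begin{equation}\label{neg}
-i\in\Pi(x)\quad\text{if and only if}\quad x_i>0 .
\end{equation}

\begin{lemma}\label{lab}
If $M$ halts, then some $B_n$ has a legal labeling in which $i\in\Pi(x)$ if and
only if $x_i<n$. If $M$ does not halt, then in every legal labeling of every
$B_n$ all sets $\Pi(x)$ contain $\{1,2,3\}$.
\end{lemma}

\begin{proof}
If $M$ halts at time $n\ge1$, define $\Pi(x)$ by (\ref{neg}) and the required
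condition, and let the $i$th triple at $x$ be
$(w(x_{i'}-1,x_i),w(x_{i'},x_i),w(x_{i'}+1,x_i))$. This labeling is legal.

Suppose that $M$ does not halt, and take a legal labeling of $B_n$. By induction
on $t$, the symbol $m_i$ at the point $te_i+ae_{i'}$ is $w(a,t)$ whenever
$a+t\le n$. In particular, $m_i=w(0,t)$ at $te_i$. This symbol does not contain
the halting state and $-i'\notin\Pi(te_i)$, so $i\in\Pi(te_i)$. By the first
compatibility rule, $i\in\Pi(x)$ for all $x$ with $x_i=t$.
\end{proof}

The next lemma expresses the known fact that resistances in $B_n$ are bounded,
cf.\ \cite{CRRST}.

\begin{lemma}\label{res}
Let $g$ be a real function on $B_n$, and let $D$ be the sum of $(g(x)-g(y))^2$
over the unordered pairs of points at distance $1$. Then
$|g(x)-g(y)|\le7\sqrt D$ for all $x,y\in B_n$.
\end{lemma}

\begin{proof}
The least positive Laplacian eigenvalue of the path of order $m\ge2$, and so of
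its third Cartesian power, is $4\sin^2(\pi/2m)\ge4/m^2$. Hence, if $Q$ is a
subcube with $m$ points on a side and $g_Q$ is the mean of $g$ on $Q$, then
$\sum_{y\in Q}(g(y)-g_Q)^2\le m^2D/4$.

Take distinct subcubes $\{x\}=Q_0\subset\cdots\subset Q_s=B_n$, where $Q_j$ has
$\min\{2^j,n+1\}$ points on a side. For $j<s$,
\[
(g_{Q_j}-g_{Q_{j+1}})^2\le8^{-j}\sum_{y\in Q_j}(g(y)-g_{Q_{j+1}})^2\le2^{-j}D .
\]
Thus $|g(x)-g_{B_n}|\le(2+\sqrt2)\sqrt D$ for every $x$, and the lemma follows.
\end{proof}

\subsubsection{The family $\HH$}

The \emph{ports} of a label $\tau$ are the elements of $\Pi(\tau)$, together
with an extra port $0$ if $\tau$ is a start label. Every label has at least
three ports. A \emph{diamond} is $K_4$ minus an edge, and its \emph{tips} are
its two vertices of degree $2$.

Define a graph $Q_\tau$ as follows. Take a cycle whose vertices are the ports of
$\tau$, and replace each edge $uv$ by a string of disjoint diamonds: join $u$ to
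a tip of the first diamond, its other tip to a tip of the second, and so on, and
join the last free tip to $v$. Choose the numbers of diamonds to be positive and
pairwise distinct over all strings of all labels. In $Q_\tau$ the ports have
degree $2$ and all other vertices have degree $3$. The lengths of the strings
determine $\tau$ and the name of every port. Let $N$ be the largest order of a
graph $Q_\tau$, and fix $C$ and an integer $k$ with
\begin{equation}\label{const}
C=255N\cdot5^{8N},\qquad2^{k+1}\ge16C .
\end{equation}

Let $X$ be a finite simple graph. A \emph{defect} of $X$ is a vertex of degree
less than $3$. A \emph{cell} of $X$ is a subgraph isomorphic to some $Q_\tau$;
it has a well-defined label and named ports. For $i=1,2,3$, if port $i$ of a
cell $c$ is adjacent to port $-i$ of a cell $d$, then $d$ is an
\emph{$i$-successor} of $c$, and $c$ is an \emph{$i$-predecessor} of $d$. Call
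$X$ \emph{admissible} if the following conditions hold.

\begin{itemize}
\item[(A1)] All degrees are at most $4$, and at most one vertex has degree $4$.
\item[(A2)] Distinct cells are vertex-disjoint.
\item[(A3)] Each cell $c$ has at most one $i$-predecessor and at most one
$i$-successor $S_ic$. The labels of $c$ and $S_ic$ are $i$-compatible, and
$S_jS_ic=S_iS_jc$ whenever both sides exist.
\item[(A4)] Distinct paths of length at most $k$ starting at a vertex of degree
$4$ have distinct ends.
\item[(A5)] If $u$ is port $i>0$ of a cell $c$, and there is no defect within
distance $N$ of $u$, then $c$ has an $i$-successor.
\item[(A6)] If $u$ is the end of a path of length $k$ starting at a vertex of
degree $4$, and there is no defect within distance $N$ of $u$, then $u$ is port
$0$ of a cell.
\end{itemize}

Let $\HH$ be the family of all inadmissible graphs of order at most
$5^{N+1}+5N+2k+10$. It is computable from $M$, and each of its members has an
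edge.

\begin{lemma}\label{loc}
Every $\HH$-free graph is admissible.
\end{lemma}

\begin{proof}
A violation of (A1) is shown by a subgraph of order at most $10$, so assume
(A1). A violation of (A2), (A3) or (A4) is shown by a subgraph of order at most
$\max\{5N,2k+5\}$. Suppose that (A5) or (A6) fails at $u$. Keep all edges that
have an end within distance $N$ of $u$. Keep also the cell $c$ in the first
case, and the path with the four edges at its start in the second. This subgraph
has no defect within distance $N$ of $u$, and it has no new cells, so it
violates the same condition. Since a ball of radius $r$ has at most $5^r$
vertices, the subgraph belongs to $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(i)]
Take the labeling of $B_n$ given by Lemma \ref{lab}. For each $x\in B_n$ take a
copy of $Q_\tau$, where $\tau$ is the label of $x$, and call it a \emph{ring}.
Join port $i$ of the ring at $x$ to port $-i$ of the ring at $x+e_i$. In the
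resulting graph all degrees are $3$, except at port $0$ of the origin. Next take
a tree whose root has degree $4$, whose other inner vertices have degree $3$,
and whose leaves are all at depth $k$. Identify each leaf with port $0$ in its
own copy of the previous graph, and call the result $Z$. The root has degree $4$
and all other degrees are $3$, so $\lambda^{(2)}(Z)>3$. It remains to show that
every subgraph $Y$ of $Z$ is admissible.

We claim that the cells of $Z$ are precisely its rings. Each triangle of $Z$
lies in one of the diamonds used in the construction, so the diamonds of a cell
$c$ are among these. Each edge of $c$ has an end in a diamond, so it is an edge
of a ring, and by connectedness $c$ lies in a single ring. A port of $c$ has
neighbors in two diamonds that do not contain it, while a vertex of a diamond
has at most one neighbor outside that diamond. So the ports of $c$ are ports of
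the ring. Thus every vertex of $c$ has the same degree in $c$ as in the ring,
and $c$ is the whole ring.

Now (A1)--(A4) are clear for $Z$, and they pass to $Y$. Let $u$ satisfy the
premise of (A5) in $Y$, and let $d$ be the $i$-successor of $c$ in $Z$. The
graph formed by $d$ and the edge from $u$ to $d$ is connected, has at most $N+1$
vertices, and all of these have degree $3$ in $Z$. By induction on the distance
from $u$ in this graph, each of its vertices is within distance $N$ of $u$ in
$Y$, and so keeps its three edges in $Y$. Hence $d$ is an $i$-successor of $c$
in $Y$. In (A6) the vertex $u$ is a leaf of the tree, and the same argument
shows that its ring lies in $Y$.
\end{proof}

\subsubsection{The spectral estimate}

Assume now that $M$ does not halt and that $X$ is admissible. Call a vertex
\emph{exposed} if there is a defect within distance $4N$ of it. In each cell fix
a \emph{base vertex}, choosing port $0$ if there is one. Distinct cells have
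distinct base vertices, and the base vertices of $c$ and $S_ic$ are within
distance $2N$.

\begin{lemma}\label{grow}
Let $c_0$ be a cell with a start label. There are $n\ge0$ and cells $c(x)$,
$x\in B_n$, such that
\begin{equation}\label{cube}
c(0)=c_0,\qquad c(x+e_i)=S_ic(x)\quad\text{whenever }x,x+e_i\in B_n,
\end{equation}
and the base vertex of some $c(x)$ is exposed. Moreover, the cell $c(x)$
determines both $x$ and $c_0$.
\end{lemma}

\begin{proof}
Consider any system of cells satisfying (\ref{cube}); one exists for $n=0$. By
(A3) its labels form a legal labeling. By (\ref{neg}) and the uniqueness of
predecessors, $x_i$ is the number of times one can pass to the $i$-predecessor,
starting from $c(x)$. Passing to predecessors as long as possible leads to
$c_0$. This proves the last assertion, and shows that $n$ is bounded, as $X$ is
finite. Take $n$ maximal, and assume that no base vertex of the system is
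exposed.

By Lemma \ref{lab}, every $c(x)$ has the ports $1,2,3$. By compatibility,
passing to the $i$-successor preserves the ports $j>0$ with $j\ne i$. The
vertices of a cell reached from $c(x)$ in at most two such steps are within
distance $3N$ of the base vertex of $c(x)$, so (A5) applies to its ports.
Therefore, for each $T\subset\{1,2,3\}$, the maps $S_i$ with $i\in T$ can be
applied to $c(x)$ once each, in any order. By (A3) the result $S_Tc(x)$ does not
depend on the order.

For $y\in B_{n+1}$ put $T=\{i:y_i=n+1\}$ and $x=y-\sum_{i\in T}e_i$, and define
$c(y)=S_Tc(x)$. If $y_j=n$, then $c(y+e_j)=S_{T\cup\{j\}}c(x)=S_jc(y)$. If
$y_j<n$, then $c(y+e_j)=S_TS_jc(x)=S_jc(y)$. So (\ref{cube}) holds on $B_{n+1}$,
contradicting the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(ii)]
Let $X$ be $\HH$-free; by Lemma \ref{loc} it is admissible. If its maximum
degree is at most $3$, we are done, so let $o$ be its vertex of degree $4$. Form
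a multigraph $X^*$ by adding a vertex $*$, joined to each $v\ne o$ by $3-d(v)$
edges. Given a real function $f$ on $V(X)$, put $f(*)=0$ and
\[
\E=\sum_{uv\in E(X^*)}(f(u)-f(v))^2 .
\]
Then $f^T(3I-A(X))f=\E-f(o)^2$, so we have to prove that $f(o)^2\le\E$.

Let $L$ be the set of vertices at distance $k$ from $o$; distances are always
taken in $X$. We first show that
\begin{equation}\label{leaves}
\sum_{v\in L}f(v)^2\le C\E .
\end{equation}
Put
\[
\Phi=\sum_{\{u,v\}:\ \mathrm{dist}(u,v)\le2N}(f(u)-f(v))^2
+\sum_{u\text{ exposed}}f(u)^2 .
\]
To a term of the first sum assign a shortest path from $u$ to $v$. To a term of
the second assign a shortest path from $u$ to a nearest defect, followed by an
edge to $*$. By the Cauchy--Schwarz inequality, each term is at most $5N$ times
the contribution of its path to $\E$. If the path uses a given edge, then the
one or two vertices indexing the term lie within distance $4N$ of a fixed end of
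that edge. So each edge is used at most $5^{8N}$ times, and
$\Phi\le5N\cdot5^{8N}\E$.

The exposed vertices of $L$ contribute at most $\Phi$ to the left side of
(\ref{leaves}). If $v\in L$ is not exposed, then by (A6) it is the base vertex
of a cell $c_0$ with a start label. Apply Lemma \ref{grow}, let $g(x)$ be the
value of $f$ at the base vertex of $c(x)$, and let $c(y)$ have an exposed base
vertex. By Lemma \ref{res},
\[
f(v)^2=g(0)^2\le\bigl(7\sqrt D+|g(y)|\bigr)^2\le50\bigl(D+g(y)^2\bigr).
\]
By the last assertion of Lemma \ref{grow}, $D+g(y)^2$ is a sum of distinct terms
of $\Phi$, and different vertices $v$ use disjoint sets of terms. Hence the left
side of (\ref{leaves}) is at most $51\Phi\le C\E$, as claimed.

Now run a non-backtracking random walk in $X^*$ from $o$, stopping after $k$
steps or on reaching $*$. There are four choices for the first edge and two for
each later one. By (A4), the edges of $X$ with an end at distance less than $k$
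from $o$ form a tree. So an edge $e$ of $X^*$ can be used at only one step $j$
and in only one direction, and then it is used with probability $p_e=2^{-j-1}$.
Therefore
\[
\sum_ep_e^2\le\sum_{j=1}^k2^{-j-1}<\frac12 .
\]
The last vertex $\xi$ of the walk equals each $v\in L$ with probability
$2^{-k-1}$, and otherwise $\xi=*$. Sum the increments of $f$ along the walk and
take expectations. The Cauchy--Schwarz inequality, (\ref{leaves}) and
(\ref{const}) give
\[
|f(o)|\le\Bigl(\E\sum_ep_e^2\Bigr)^{1/2}+\bigl(\mathbb{E}f(\xi)^2\bigr)^{1/2}
\le\Bigl(\frac1{\sqrt2}+\frac14\Bigr)\sqrt{\E}\le\sqrt{\E}.
\]
This completes the proof of Theorem \ref{spec}.
\end{proof}

\subsection{Proof of Theorem \ref{und}}

For a simple graph $X$, let $X[a]$ be the multigraph on $V(X)$ in which the
edges of $X$ have multiplicity $4$ and all other pairs have multiplicity $a$.
Adding a sparse graph to a complete multigraph of constant multiplicity is the
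device used in \cite{RoSi95}.\medskip

\begin{proof}[Proof of Theorem \ref{und}]
Take $\HH$ from Theorem \ref{spec}, and let $\F=\{H[1]:H\in\HH\}$. Let $G$ be a
complete $4$-multigraph, and let $X$ be the graph of its pairs of multiplicity
$4$. Then $G\subset X[3]$, and $G$ is $\F$-free if and only if $X$ is
$\HH$-free. By Lemma \ref{sup}, $\pi(\F)$ is the supremum of $\lambda(X[3])$
over the $\HH$-free graphs $X$. Since $A(X[3])=3J-3I+A(X)$,
\[
\lambda(X[3])=3+\max\{\mathbf{x}^T(A(X)-3I)\mathbf{x}:\ \mathbf{x}\ge0,\
\mathbf{1}^T\mathbf{x}=1\}.
\]
Thus $\lambda(X[3])>3$ if and only if $\lambda^{(2)}(X)>3$. The edgeless graph
of order $n$ is $\HH$-free and gives the value $3-3/n$, so $\pi(\F)\ge3$. By
Theorem \ref{spec}, the inequality is strict exactly when $M$ halts.
\end{proof}

\subsection{Proof of Theorem \ref{four}}

Call $(K,z)$ a \emph{frame} if $K$ is a weakly compact subset of a real Hilbert
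space, $z$ lies in the closed convex hull of $K$, and for some $\mu>0$,
\[
\ip ab\in\{0,1,2,3,4\}\quad\text{and}\quad\ip za=\mu\qquad\text{for all }a,b\in K .
\]
In a frame $\|z\|^2=\mu$ and $0\notin K$. The condition $\ip za=\mu$ will come
from the eigenequations (\ref{eeq}). Our task is to show that $z$ is a convex
combination of finitely many points of $K$.

A point in the closed convex hull of a compact set is the barycenter of a
regular Borel probability measure on that set (\cite{Phe01}, Proposition 1.2).
The measures on $K$ with barycenter $z$ form a weak$^*$ compact convex set, so
we may choose an extreme one. Each set $K_j=\{a\in K:\|a\|^2=j\}$ is Borel in
the weak topology. It is also discrete, since $\ip ab\le j-1$ for distinct
$a,b\in K_j$. So its compact subsets are finite, and by regularity our measure
is carried by a countable set $S\subset K$. Thus
\begin{equation}\label{bar}
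z=\sum_{a\in S}x_aa,\qquad x_a>0,\qquad\sum_{a\in S}x_a=1 .
\end{equation}
\emph{The set $S$ is linearly independent.} Indeed, if $y\ne0$ is finitely
supported on $S$ and $\sum y_aa=0$, then taking the inner product with $z$ gives
$\sum y_a=0$, and the weights $x\pm\varepsilon y$ contradict extremality.

\begin{lemma}\label{tame}
If $(K,z)$ is a frame and $K$ has no unit vector, then $S$ is finite.
\end{lemma}

\begin{proof}
\emph{Step 1: short vectors.} By Zorn's lemma, there is a maximal set
$\Lambda\supset K$ in which all inner products are integers. This property is
preserved by taking integer combinations. It is also preserved by taking the
weak closure, because the inner product is weakly continuous in each variable.
So $\Lambda$ is a weakly closed additive group.

The unit vectors of $\Lambda$ are the vectors $\pm e$, $e\in U$, for some
orthonormal set $U$. By Bessel's inequality, each vector of $\Lambda$ is
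orthogonal to all but finitely many $e\in U$. Hence $\Lambda$ is the orthogonal
sum of the integer span of $U$ and the weakly closed group
$\Lambda_0=\Lambda\cap U^\perp$, which has no unit vector. Put
\[
R=\{r\in\Lambda_0:\|r\|^2=2\},\qquad U^*=\{0\}\cup U\cup(-U).
\]
A vector of $\Lambda$ of squared length at most $2$ either lies in $R$ or is a
sum of two orthogonal elements of $U^*$.

For $y\in\Lambda$, the set of $r\in R$ with $\ip ry\ne0$ equals
$\{r\in\Lambda_0:\|r\|^2\le2,\ |\ip ry|\ge1\}$. It is weakly compact and, like
$K_j$, discrete, so it is finite. Join two elements of $R$ if they are not
orthogonal. We claim that the components of this locally finite graph are
finite. Otherwise some $r_1$ starts induced paths $r_1,\ldots,r_m$ with $m\ge3$
arbitrarily large. In such a path $r_{i+1}\ne-r_i$, so after changing the signs
of some of $r_2,\ldots,r_m$ we have $\ip{r_i}{r_{i+1}}=-1$. Then the sums
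$r_1+\cdots+r_j$, $2\le j\le m$, are distinct elements of $R$, each having inner
product $1$ with $r_1$. For large $m$ this is impossible.\smallskip

\emph{Step 2: a finite-dimensional subspace containing $z$.} For $c\in K$, the
set $\{a\in K:\ip ac=\|c\|^2\}$ is a weakly open neighborhood of $c$ in $K$. By
compactness there is a finite set $K'\subset K$ such that each $a\in K$ lies in
the neighborhood of some $c(a)\in K'$. The vector $r(a)=a-c(a)\in\Lambda$
satisfies
\begin{equation}\label{short}
\|r(a)\|^2=\|a\|^2-\|c(a)\|^2\le4-2=2,\qquad\ip{r(a)}z=0 .
\end{equation}

Let $R_1$ be the union of the components of $R$ that are not orthogonal to $K'$,
and let $U_0$ be the set of $e\in U$ that are not orthogonal to $K'$. Both sets
are finite. Choose $\eta>0$ smaller than every nonzero number $|\ip ze|$ with
$e\in U_0$, and put
\[
U_1=U_0\cup\{e\in U:|\ip ze|>\eta\},\qquad W=\mathrm{span}(K'\cup R_1\cup U_1).
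\]
Then $W$ is finite-dimensional, and it is orthogonal to $R\setminus R_1$ and to
$U\setminus U_1$. Let $\rho$ be the orthogonal projection onto $W^\perp$, so
that $\rho(a)=\rho(r(a))$ for $a\in K$. If $r(a)\in R$, then $\rho(a)$ is $0$ or
$r(a)$. Otherwise $\rho(a)$ is obtained from $r(a)$ by dropping its summands in
$\pm U_1$. In either case $\rho(a)\in\Lambda$ and $\|\rho(a)\|^2\le2$. The
vectors $a-\rho(a)$ lie in a bounded part of the discrete group $\Lambda\cap W$,
so they take finitely many values. Hence $\rho$ is finite-to-one on $K$.

Next we check that $\ip{\rho(a)}z=0$. By (\ref{short}), the only case to
consider is $r(a)=\pm e\pm e'$ with $e\in U_1$ and $e'\in U\setminus U_1$. Here
$|\ip ze|=|\ip z{e'}|\le\eta$, so $e\in U_0$, and both numbers vanish by the
choice of $\eta$. Now (\ref{bar}) gives $\|\rho(z)\|^2=\ip{\rho(z)}z=0$, that
is,
\begin{equation}\label{circ}
\sum_{a\in S}x_a\rho(a)=0 .
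\end{equation}

\emph{Step 3: finite relations.} Let $\mathcal{Y}$ be the space of finitely
supported real functions $y$ on $S$ with $\sum y_a\rho(a)=0$. As $S$ is linearly
independent, the map $y\mapsto\sum y_aa$ embeds $\mathcal{Y}$ in $W$, so
$\mathcal{Y}$ has a finite basis. It therefore suffices to show that each
$a\in S$ lies in the support of some $y\in\mathcal{Y}$.

This is clear if $\rho(a)=0$. Suppose that $\rho(a)$ lies in a component $R'$ of
$R$. The set $\{b\in S:\rho(b)\in R'\}$ is finite, and all other vectors
$\rho(b)$ are orthogonal to $R'$. By (\ref{circ}), the restriction of $x$ to
this set belongs to $\mathcal{Y}$.

For every remaining $b\in S$ write $\rho(b)=f_b+g_b$, with orthogonal
$f_b,g_b\in U^*$. Form a digraph on $U^*$ with two arcs for each such $b$, from
$-f_b$ to $g_b$ and from $-g_b$ to $f_b$, both of weight $x_b$. For each of
them, head minus tail equals $\rho(b)$. The total weight is finite. The weight
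entering a vertex $h$ minus the weight leaving it is $\sum_{b\in S}
x_b\ip{\rho(b)}h=0$. Take an arc, and consider the set of vertices reachable
from its head. No arc leaves this set, so by the balance of weights no arc
enters it, and it contains the tail. Thus every arc lies on a directed cycle.
Take such a cycle through an arc of $a$, and let $y_b$ be the number of its arcs
that belong to $b$. Then $y\in\mathcal{Y}$ and $y_a>0$.
\end{proof}

\begin{lemma}\label{fin}
In every frame $(K,z)$, the vector $z$ is a convex combination of finitely many
points of $K$.
\end{lemma}

\begin{proof}
Distinct unit vectors of $K$ are orthogonal and have inner product $\mu$ with
$z$, so there are finitely many of them. We use induction on their number, Lemma
\ref{tame} being the base. Let $c\in K$ be a unit vector, and put
$Y=\{a\in K:\ip ac=0\}$. Split the sum (\ref{bar}) as $z=z_1+z_2$, where $z_1$
collects the terms with $a\in Y$, and let $t$ be the total weight of the other
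terms. Then $\|z_2\|\ge\ip{z_2}c\ge t$ and $\ip{z_1}{z_2}\ge0$. So
$z^*=z_1+tc$ satisfies
\[
\|z^*\|^2=\|z_1\|^2+t^2\le\|z\|^2,\qquad\ip{z^*}z=\mu=\|z\|^2 .
\]
It follows that $\|z^*-z\|^2\le0$, and $z=z_1+tc$. If $t=1$, then $z=c$.
Otherwise $(Y,z_1/(1-t))$ is a frame, with $\mu/(1-t)$ in place of $\mu$. It has
fewer unit vectors, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $q=4$ and $\mu=4-\pi(\F)$. In an $\F$-free multigraph the pairs of
multiplicity $4$ form a graph of bounded clique number, so $\mu>0$ by Tur\'an's
theorem. By Lemmas \ref{del} and \ref{sup}, there are multigraphs $G_n$ with
only $\F$-free blow-ups such that $\lambda(G_n)\to\pi(\F)$, the matrix
$4J-A(G_n)$ is positive semidefinite, and (\ref{eeq}) holds for $G_n$. Identify
the vertices of $G_n$ with vectors in a Euclidean space $E_n$ having Gram matrix
$4J-A(G_n)$. With $\mathbf{x}$ as in (\ref{eeq}), the vector $z_n=\sum x_vv$
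satisfies
\[
\ip{z_n}v=4-\lambda(G_n)\qquad\text{for all }v\in V(G_n).
\]
The mean of $m$ independent random vertices with distribution $\mathbf{x}$ has
expected squared distance at most $4/m$ from $z_n$. So $z_n$ is within
$2/\sqrt m$ of the mean of some $m$ vertices.

Fix a nonprincipal ultrafilter on $\mathbb{N}$, and form the ultraproduct of the
spaces $E_n$. This is the Hilbert space of bounded sequences $(y_n)$, modulo
null sequences, with inner product the limit of $\ip{y_n}{y_n'}$ along the
ultrafilter. Let $V$ be the set of vectors given by sequences of vertices, let
$K$ be the weak closure of $V$, and let $z=(z_n)$. Inner products in $V$ lie in
$\{0,\ldots,4\}$, and $\ip zv=\mu$ on $V$. Both properties pass to $K$ by weak
continuity in each variable. For every $m$, the vector $z$ is within $2/\sqrt m$
of the mean of $m$ points of $V$. Hence $(K,z)$ is a frame.

By Lemma \ref{fin}, $z$ is a convex combination of some $a_1,\ldots,a_k\in K$.
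The matrix $A=[4-\ip{a_i}{a_j}]$ has $\lambda(A)\ge4-\|z\|^2=\pi(\F)$. To see
that it is optimal, we have to show that its blow-ups are $\F$-free.

Consider a blow-up with vertices $1,\ldots,s$, and put $b_l=a_i$ if $l$ is in
the $i$th class. Since $b_l$ is in the weak closure of $V$ and all inner
products are integers, we can successively choose $v_1,\ldots,v_s\in V$ with
\[
\ip{v_l}y=\ip{b_l}y\qquad\text{for all }y\in\{a_1,\ldots,a_k,v_1,\ldots,v_{l-1}\}.
\]
For $j<l$ we get $\ip{v_l}{v_j}=\ip{b_l}{v_j}=\ip{b_l}{b_j}$. So for some $n$
there are $s$ vertices of $G_n$, not necessarily distinct, with these pairwise
inner products. Therefore our blow-up of $A$ is a subgraph of a blow-up of
$G_n$, and it is $\F$-free.
\end{proof}

\subsection{Proof of Theorem \ref{five}}

For a $5$-multigraph $G$ with multiplicities $a_{uv}$, let $X(G)$ be the
multigraph with multiplicities $\max\{a_{uv}-3,0\}$. Degrees are counted with
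multiplicity. Call $G$ \emph{good} if every vertex $u$ of degree at least $4$ in
$X=X(G)$ satisfies:\smallskip

- $X-u$ has maximum degree at most $2$;

- $u$ lies on at most one double edge of $X$, and if $uv$ is such an edge, then
$v$ has degree at most $1$ in $X-u$.\medskip

\begin{proof}[Proof of Theorem \ref{five}]
Subgraphs of good multigraphs are good, and a multigraph that is not good has an
induced subgraph of order at most $9$ that is not good. Let $\F$ consist of the
complete $5$-multigraphs of order at most $9$ that are not good. By Lemma
\ref{sup}, $\pi(\F)$ is the supremum of $\lambda(G)$ over the good complete
multigraphs $G$. Put $g=(3-\sqrt5)/2$, so that
\[
g+\frac1g=3\qquad\text{and}\qquad3+\frac1{5-g}=\frac{73-\sqrt5}{22}.
\]

Let $G$ be good, let $X=X(G)$, and let $\mathbf{x}\ge0$ have sum $1$. Then
\[
\mathbf{x}^TA(G)\mathbf{x}\le3-\mathbf{x}^T(3I-A(X))\mathbf{x}.
\]
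If $X$ has maximum degree at most $3$, the right side is at most $3$. Otherwise
let $u$ have degree at least $4$, and put $t=y_0=x_u$. If $X$ has a double edge
$uv_1$, then the component of $v_1$ in $X-u$ is a simple path
$v_1,\ldots,v_m$; if not, let $m=0$. Put $y_i=x_{v_i}$ for $1\le i\le m$, and
$y_i=0$ for $i>m$. The edges at $u$ contribute at most $2t(1-t)+2ty_1$ to
$\mathbf{x}^TA(X)\mathbf{x}$, and $3I-A(X)$ is positive semidefinite on the
other components of $X-u$. Hence
\begin{align}
\mathbf{x}^TA(G)\mathbf{x}
&\le3+2t-5t^2-3\sum_{i\ge1}y_i^2+2\sum_{i\ge0}y_iy_{i+1}\nonumber\\
&=3+2t-(5-g)t^2-\frac1g\sum_{i\ge0}(y_{i+1}-gy_i)^2,\label{sos}
\end{align}
which is at most $3+1/(5-g)$.

For the converse, take vertices $u,v_1,\ldots,v_m$. Give $uv_1$ multiplicity
$5$, give all other pairs $uv_i$ and all pairs $v_iv_{i+1}$ multiplicity $4$,
and give the remaining pairs multiplicity $3$. This multigraph is good, and
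(\ref{sos}) is an equality for it. Let $t=1/(5-g)$. Since $t<1-g$, the number
$s=1-t(1+g+\cdots+g^m)$ lies in $[0,1]$. Take $x_u=t$ and $x_{v_i}=tg^i+s/m$.
The sum of squares in (\ref{sos}) is then $O(1/m)$, so the Lagrangians tend to
$3+1/(5-g)$.
\end{proof}

\subsection{Proof of Theorem \ref{psp}}

\begin{proof}[Proof of Theorem \ref{psp}]
The constant vector gives $\lambda^{(p)}(G)\ge2e(G)n^{-2/p}$, and so the lower
bound. Conversely, let $\beta>0$, and suppose that there are $\F$-free
multigraphs $G$ of arbitrarily large order $n$ with
$\lambda^{(p)}(G)\ge\beta n^{2-2/p}$. We shall show that $\pi(\F)\ge\beta$.

Fix $0<\eta<1/2$ and put $\theta=(1-\eta)(2-2/p)$. Choose an induced subgraph
$H\subset G$, of order $k\ge1$, that maximizes $\lambda^{(p)}(H)/k^\theta$, and
put $\ell=\lambda^{(p)}(H)$. Then
\[
qk^{2-2/p}\ge\ell\ge\beta n^{2-2/p}(k/n)^\theta\ge\beta k^{2-2/p},
\]
and the first two inequalities show that $k\to\infty$ with $n$. Let $\mathbf{x}$
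be an eigenvector to $\lambda^{(p)}(H)$, let $x_u$ be its least entry, and put
$\sigma=x_u^p\le1/k$. By Lagrange's method,
$(A(H)\mathbf{x})_u=\ell x_u^{p-1}$. Restricting $\mathbf{x}$ to $H-u$ and using
the choice of $H$, we get
\[
\ell(1-2\sigma)\le\lambda^{(p)}(H-u)(1-\sigma)^{2/p}
\le\ell(1-1/k)^\theta(1-\sigma)^{2/p}.
\]
Hence $\sigma\ge(1-\eta)/k-O(k^{-2})$. So for large $k$ all entries of
$\mathbf{x}$ are at least $s=(1-2\eta)k^{-1/p}$. Since their sum is at most
$k^{1-1/p}$,
\[
\ell-2e(H)s^2\le q\Bigl(\bigl(\textstyle\sum_vx_v\bigr)^2-k^2s^2\Bigr)
\le4q\eta k^{2-2/p}.
\]
Thus $2e(H)\ge(\beta-4q\eta)k^2$, and so $\pi(\F)\ge\beta-4q\eta$. Letting
$\eta\to0$ completes the proof.
\end{proof}

\end{document}
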